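\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\al}{\textup{al}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\defi}[1]{\emph{\textsf{#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mat}{M}
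\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Constructing abelian varieties in subexponential time]{On constructing the abelian surface of a paramodular form in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paramodular conjecture attaches abelian surfaces to Siegel modular forms of weight $2$, but exhaustive search for such a surface takes time exponential in its Faltings height. We give algorithms that find the surface, when it exists, in time subexponential in the height. They apply to abelian varieties of any fixed dimension over any fixed number field. The proof combines a constructive form of the Faltings--Serre method with lattice reduction, applied to theta constants of growing level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

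\section{Introduction}

\subsection{From forms to surfaces}

The construction of Eichler and Shimura turns a rational newform of weight $2$ into an elliptic curve. In dimension two, Brumer--Kramer \cite{BK} conjecture that a nonlift paramodular newform $f$ of weight $2$ and level $N$ with rational eigenvalues satisfies
\begin{equation}\label{eqn:para}
L(f,s,\mathrm{spin})=L(A,s)
\end{equation}
for an abelian surface $A$ over $\Q$, unless $f$ belongs to an abelian fourfold with quaternionic multiplication. They also conjecture that every $A$ with $\mathrm{End}(A)=\Z$ occurs.

Much is known about the passage from $A$ to $f$. Brumer--Pacetti--Poor--Tornar\'ia--Voight--Yuen \cite{BPPTVY} proved \eqref{eqn:para} for three typical surfaces, that is, surfaces with geometric endomorphism ring $\Z$. Boxer--Calegari--Gee--Pilloni then proved potential modularity for all abelian surfaces over totally real fields \cite{BCGP1}, and modularity for a positive proportion over $\Q$ \cite{BCGP2}.

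In the other direction there is no known construction, and one looks for $A$ by searching. Booker--Sutherland \cite{BS}, building on Farmer--Koutsoliotas--Lemurell \cite{FKL}, have determined the $L$-functions of abelian surfaces of conductor at most $1500$ under standard conjectures; the missing surfaces had to be located by targeted searches among Jacobians and Prym varieties. See also van Bommel--Maistret--Shi--Sutherland \cite{BMSS}. Unit equations do not settle the matter even for Jacobians, because a curve may have bad reduction at large primes that do not divide $N$. Alp\"oge--Lawrence \cite{AL} give a procedure for listing abelian varieties with prescribed bad reduction whose termination depends on the Hodge, Tate, and Fontaine--Mazur conjectures.

Write $h(A)$ for the stable Faltings height. Running through the points of the moduli space reaches $A$ after a number of steps that is exponential in $h(A)$. To our knowledge, nothing better has been proved for typical surfaces.

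\subsection{Main result}

By GRH we mean the Riemann hypothesis for Hecke $L$-functions of number fields. Reading a Hecke eigenvalue or a trace of Frobenius counts as one step.

\begin{thm}\label{thm:main}
Assume GRH. There are absolute constants $c,\delta>0$ and a probabilistic algorithm with the following property. Let $f$ be a paramodular newform of weight $2$ and level $N$ such that \eqref{eqn:para} holds for some abelian surface $A$ over $\Q$. Suppose that the mod $2$ representation $\rhobar$ of $f$ is absolutely irreducible, and put $H=\max(h(A),\log 3N)$. Given $N$, $\rhobar$, and access to the eigenvalues $a_p(f)$, the algorithm returns an abelian variety over $\Q$ isogenous to $A^8$, in expected time at most
\[ \exp(cH^{1-\delta}). \]
It reads $a_p(f)$ only for $p\le cH^4$. If $A$ is principally polarized, a variant of the algorithm returns a principally polarized surface isogenous to $A$, within the same bounds.
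\end{thm}

The algorithm is not told the value of $H$. The generalized Szpiro conjecture predicts that $H=O(\log N)$, in which case the running time is $N^{o(1)}$.

The theorem is a special case of two general results. For the rest of the paper, fix an integer $g\ge1$ and a number field $F$, and put
\[ \delta=\frac1{16g^3}. \]
The letter $c$ denotes a positive constant that depends only on $g$ and $F$ and may change from one occurrence to the next. Given $N\ge1$, put $L=\log 3N$. Let $S$ be the set of places of $F$ dividing $2N\infty$, and let $\Gal_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$.

\begin{thm}\label{thm:list}
There is a deterministic algorithm that takes as input integers $N\ge1$ and $H\ge L$, runs in time at most
\[ \exp(cL^{\delta}H^{1-\delta}), \]
and gives as output a list of principally polarized abelian varieties of dimension $g$ over $F$ with good reduction outside $S$. The list contains every such variety of height at most $H$.
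\end{thm}

Let $d$ divide $2g$, and let $\rho\colon\Gal_{F,S}\to\GL_d(\Q_2^\al)$ be a continuous semisimple representation whose traces of Frobenius are integers. A principally polarized abelian variety $B$ of dimension $g$ over $F$ \defi{realizes} $\rho$ if $T_2(B)\otimes\Q_2^\al\simeq\rho^{\oplus 2g/d}$.

\begin{thm}\label{thm:find}
Suppose that some $B_0$ realizes $\rho$, and put $H=\max(h(B_0),L)$. Given $N$ and access to the traces $\tr\rho(\Frob_\frakp)$, one can compute a variety that realizes $\rho$:
\begin{enumerate}
\item[(a)] deterministically and unconditionally, in time $\exp(cL^\delta H^{1-\delta})$;
\item[(b)] in expected time $\exp(cH^{1-\delta})$, reading only the traces at primes of norm at most $cH^4$, provided that GRH holds, that $\rho$ takes values in $\GL_d(\Z_2)$, and that $\rhobar=\rho\bmod 2$ is absolutely irreducible and is part of the input.
\end{enumerate}
\end{thm}

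We emphasize what is not proved. We do not show that $f$ has an abelian surface, and we do not bound $h(A)$ in terms of $N$; so the converse half of the paramodular conjecture and the effective Shafarevich conjecture remain open. The unconditional bounds improve on exhaustive search only when $H/L$ is large. The exponent $\delta$ has not been optimized, and the algorithms are not practical as they stand.

\subsection{The method}

The theta constants of level $n$ attach to a principally polarized abelian variety $A$ a point of $\PP^{n^g-1}$. We take $n$ to be a power of $4$ that grows like a small power of $H$. The point is defined over $K=F(A[2n])$, and its height is $O(H)$. The field $K$ can be found without knowing $A$, either by enumeration or by lifting $\rhobar$ one power of $2$ at a time.

We next guess the period matrices of $A$, but only to $O(H/t)$ digits, where $t$ is of order $n^{1/g}$. By Taylor's formula, each conjugate of the theta null point then lies within $e^{-cH}$ of a known linear space of dimension $O(t^g)$. Lattice reduction turns these approximations into exact linear equations over $K$, which confine the point to a subspace of dimension less than $n/8$. Finally, the heat equation shows that no curve in the moduli space fits inside so small a subspace. Only finitely many candidates remain, and we solve for them.

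\subsection{Earlier work and organization}

Trapping nearby rational points in a hypersurface is the idea of the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, and Elkies \cite{Elkies} used lattice reduction to search for points in a similar way. Ellenberg--Lawrence--Venkatesh \cite{ELV} discovered that passing to \'etale covers strengthens the method on moduli spaces: they show that there are $e^{o(H)}$ integral points of logarithmic height at most $H$. Their paper is the closest to ours, and we owe the use of covers to it. Their argument is a count, by induction on subvarieties, and gives neither a rate nor an algorithm. Here Proposition \ref{prop:finite} replaces the induction and allows the cover to grow with $H$. Our lifting step is the deformation argument of Faltings--Serre, as formulated in \cite[\S2]{BPPTVY}, used to build a representation rather than to compare two.

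In section \ref{sec:theta}, we establish the geometric and arithmetic properties of theta null points that we need. In section \ref{sec:search}, we find the varieties with a given torsion field. In section \ref{sec:fields}, we compute the torsion fields, and in section \ref{sec:proofs} we deduce the theorems.

\section{Theta null points}\label{sec:theta}

In this section, we recall Mumford's coordinates on the moduli space and study the linear spans of their values.

\subsection{Mumford's equations}

Write $e(z)=\exp(2\pi iz)$, let $\Half_g$ be the Siegel upper half-space, and for $\tau\in\Half_g$ let $A_\tau=\C^g/(\Z^g+\tau\Z^g)$ with its principal polarization. Put $I_n=\frac1n\Z^g/\Z^g$. The functions
\[ \theta^{(n)}_a(z,\tau)=\sum_{m\in a+\Z^g}e\bigl(\tfrac n2\,m\tp\tau m+n\,m\tp z\bigr),\qquad a\in I_n, \]
form a basis of the theta functions of level $n$ on $A_\tau$. Let $\Theta_n(\tau)=(\theta^{(n)}_a(0,\tau))_a\in\C^{I_n}$.

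Let $8\mid n$. For $a,a'\in I_{2n}$ congruent modulo $I_n$, and for a character $\chi$ of $I_2$, define a quadratic form in variables indexed by $I_n$:
\[ R_\chi(a,a')=\sum_{k\in I_2}\chi(k)\,x_{a+a'+k}\,x_{a-a'+k}. \]
Substituting $(m_1\pm m_2)/2$ for the indices $m_1,m_2$ in a product of two theta series gives the duplication formula
\begin{equation}\label{eqn:dup}
R_\chi(a,a')(\Theta_n(\tau))=\Bigl(\sum_{k\in I_2}\chi(k)\theta^{(2n)}_{a+k}(0,\tau)\Bigr)\Bigl(\sum_{k\in I_2}\chi(k)\theta^{(2n)}_{a'+k}(0,\tau)\Bigr).
\end{equation}
Let $\overline M_n\subseteq\PP^{n^g-1}_\Q$ be defined by the equations $x_a=x_{-a}$ and Riemann's quartic relations
\[ R_\chi(a_1,a_2)R_\chi(a_3,a_4)=R_\chi(a_1,a_4)R_\chi(a_3,a_2), \]
for all $\chi$ and all $a_1,\dots,a_4\in I_{2n}$ congruent modulo $I_n$.

The Heisenberg group is the group of operators on $\C^{I_n}$ generated by scalars, translations by $I_n$, and multiplications by characters of $I_n$. It has a unique irreducible representation on which scalars act naturally. So each of its automorphisms that fixes the scalars is conjugation by a matrix, unique up to scaling. The $2g$ standard generators must go to elements of order dividing $n$; there are $n^{2g+1}$ such elements, and they are unitary. By Schur's lemma the matrix can therefore be scaled to be unitary. Let $\calW_n$ consist of one such matrix for each automorphism. Then
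\begin{equation}\label{eqn:W}
\#\calW_n\le n^{6g^2},
\end{equation}
and $\calW_n$ can be computed in time $n^c$ by linear algebra over $\Q(\zeta_{2n})$, followed by scaling.

\begin{thm}[Mumford]\label{thm:mumford}
Let $8\mid n$.
\begin{enumerate}
\item[(a)] An open subscheme $M_n\subseteq\overline M_n$ is a fine moduli space for principally polarized abelian varieties of dimension $g$ with a symmetric theta structure of level $n$.
\item[(b)] A symplectic basis of $A[2n]$ determines such a structure on $A$, compatibly with base change. Over an algebraically closed field, every such structure arises in this way.
\item[(c)] The point $[\Theta_n(\tau)]$ lies in $M_n(\C)$ and has underlying variety $A_\tau$. Every point with this underlying variety is of the form $[W\Theta_n(\tau)]$ with $W\in\calW_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[\S6]{Mum2}; for (b), see \cite[\S2]{Mum1}. For (c), the $\theta^{(n)}_a$ are the basis attached to a symmetric theta structure \cite[Chapter 6]{BL}, and two theta structures differ by an automorphism of the Heisenberg group fixing the scalars.
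\end{proof}

A point of $M_n$ with underlying variety $A$ is a \defi{theta null point} of $A$. If $A$ is defined over $F$, then by (b) its theta null points of level $n$ are defined over $F(A[2n])$.

If $n=16s^2$, then comparing series gives
\begin{equation}\label{eqn:proj}
\theta^{(16)}_{a}(0,\tau)=\sum_{a'\in I_n,\ sa'=a}\theta^{(n)}_{a'}(0,\tau).
\end{equation}
We write $\pi\colon\Z^{I_n}\to\Z^{I_{16}}$ for this linear map, so that $\pi(\Theta_n(\tau))=\Theta_{16}(\tau)$.

\subsection{The heat equation}

For a polynomial $Q$ in $g$ variables, put
\[ \Theta_n[Q](\tau)=\Bigl(\sum_{m\in a+\Z^g}Q(m)\,e\bigl(\tfrac n2\,m\tp\tau m\bigr)\Bigr)_{a\in I_n}. \]
Derivatives of theta functions with respect to $z$ and with respect to $\tau$ both have this form at $z=0$. This is the content of the heat equation, and we use it to transfer information from $z$ to $\tau$.

\begin{lem}\label{lem:jets}
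If $Q\ne0$ has degree at most $n/4$, then $\Theta_n[Q](\tau)\neq0$ for every $\tau\in\Half_g$.
\end{lem}

\begin{proof}
By the theorem of Lefschetz, there are theta functions $s_0,\dots,s_g$ of level $4$ such that $s_0(0)\ne0$ and the ratios $s_j/s_0$, for $j\ge1$, are local coordinates vanishing at $z=0$. The monomials of degree $n/4$ in $s_0,\dots,s_g$ are theta functions of level $n$, and their Taylor polynomials of degree $n/4$ at $0$ span all polynomials of degree at most $n/4$. If $\Theta_n[Q](\tau)=0$, then the functional $\theta\mapsto \bigl(Q(\partial_z/2\pi in)\theta\bigr)(0)$ kills every theta function of level $n$. It therefore kills all these polynomials, and $Q=0$.
\end{proof}

\begin{prop}\label{prop:finite}
If $\Lambda\subseteq\C^{I_n}$ is a linear subspace of dimension at most $n/8$, then $M_n\cap\PP(\Lambda)$ is finite, and its points are isolated in $\overline M_n\cap\PP(\Lambda)$.
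\end{prop}

\begin{proof}
Suppose that the intersection is infinite. Then it receives a nonconstant holomorphic map $s\mapsto x(s)$ from a disc. The corresponding family of abelian varieties has a holomorphic period matrix $\tau(s)$. By Theorem \ref{thm:mumford}(c), the disc is covered by the finitely many analytic subsets on which $x(s)=[W\Theta_n(\tau(s))]$, for $W\in\calW_n$. One of them is the whole disc. So $\tau(s)$ is nonconstant, and $\Theta_n(\tau(s))\in W^{-1}\Lambda$ for all $s$.

Choose $s_0$ at which $U=d\tau/ds$ is nonzero. Differentiating term by term, we find that the $j$th derivative of $\Theta_n(\tau(s))$ at $s_0$ is $\Theta_n[Q_j](\tau(s_0))$, where
\[ Q_j(m)=(\pi i n\,m\tp Um)^j+\text{terms of lower degree}. \]
As $U$ is symmetric and nonzero, $Q_j$ has degree exactly $2j$. By Lemma \ref{lem:jets}, the derivatives of orders $0,\dots,n/8$ are linearly independent. They all lie in $W^{-1}\Lambda$, a contradiction. The last assertion holds because $M_n$ is open in $\overline M_n$.
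\end{proof}

In the opposite direction, the values of $\Theta_n$ on a small ball are close to a small subspace. Fix a rational number $0<\eta\le1$, depending only on $g$, such that all eigenvalues of $\Imm\tau$ are at least $\eta$ whenever $\tau$ is Siegel reduced; we abbreviate this to $\Imm\tau\ge\eta$. Write $\|\cdot\|$ for the Hermitian norm of a vector, and $|\tau|$ for the largest absolute value of an entry of a matrix.

\begin{lem}\label{lem:taylor}
Let $t\ge1$ and $w\ge2$. Suppose that $\Imm\tau'\ge\eta/2$ and $|\tau-\tau'|\le\eta/(4gw)$.
\begin{enumerate}
\item[(a)] There is a polynomial $Q$ of degree less than $2t$, the absolute values of whose coefficients have sum at most $e^{cn}$, such that
\[ \|\Theta_n(\tau)-\Theta_n[Q](\tau')\|\le cn^{g/2}w^{-t}. \]
\item[(b)] For each monomial $m^\alpha$ of degree less than $2t$, we have $\|\Theta_n[m^\alpha](\tau')\|\le c\,(2t)!\,n^{g/2}$.
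\end{enumerate}
\end{lem}

\begin{proof}
For $s\in\C$ with $|s|\le w$, the matrix $\tau'+s(\tau-\tau')$ has imaginary part at least $\eta/4$. At such a matrix,
\begin{equation}\label{eqn:gauss}
\|\Theta_n\|\le\sum_{m\in\frac1n\Z^g}\exp(-\pi n\eta\|m\|^2/4)\le cn^{g/2}.
\end{equation}
By Cauchy's inequality, the Taylor series in $s$, truncated before $s^t$, has error at most $cn^{g/2}w^{-t}$ at $s=1$. Its value there is $\Theta_n[Q](\tau')$, with
\[ Q(m)=\sum_{j<t}\frac1{j!}\bigl(\pi in\,m\tp(\tau-\tau')m\bigr)^j. \]
This proves (a). Part (b) follows from \eqref{eqn:gauss} and the inequalities $|m^\alpha|\le(2t)!\,e^{\|m\|}$ and $\|m\|\le c+\pi n\eta\|m\|^2/4$.
\end{proof}

Fix also $n_0\geq16$ such that $\sum_{0\ne m\in\Z^g}\exp(-\pi n_0\eta\|m\|^2)\le1/2$. The coordinate $a=0$ then shows that
\begin{equation}\label{eqn:lower}
\|\Theta_n(\tau)\|\ge1/2\qquad\text{if $n\ge n_0$ and $\Imm\tau\ge\eta$.}
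\end{equation}

\subsection{Heights and conjugates}

The \defi{house} of a vector of algebraic numbers is the largest absolute value of a conjugate of one of its coordinates. We write $\Z_K$ for the ring of integers of a number field $K$, and $d_K$ for its discriminant.

\begin{prop}\label{prop:vector}
Let $n\ge16$ be a power of $4$ and let $H\ge1$. Let $A$ be a principally polarized abelian variety of dimension $g$ over $F$ with $h(A)\le H$, and let $K$ be a number field containing $F(A[2n])$. For each embedding $\iota\colon F\to\C$, choose a Siegel reduced period matrix $\tau_\iota$ of $A\times_\iota\C$. Then $|\tau_\iota|\le cH$, and there is a nonzero $v\in\Z_K^{I_n}$ such that:
\begin{enumerate}
\item[(a)] $[v]$ and $[\pi(v)]$ are theta null points of $A$ of levels $n$ and $16$;
\item[(b)] $v$ has house at most $n^{2g}e^{cH}$;
\item[(c)] for every $\sigma\colon K\to\C$, with restriction $\iota$ to $F$, we have $\sigma(v)=\lambda_\sigma W_\sigma\Theta_n(\tau_\iota)$ for some $\lambda_\sigma\in\C^\times$ and $W_\sigma\in\calW_n$.
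\end{enumerate}
\end{prop}

\begin{proof}
The bound $|\tau_\iota|\le cH$ is Masser's matrix lemma; see Autissier \cite{Aut}. Regard $K$ as a subfield of $\C$ through one embedding, and let $\tau$ be the corresponding period matrix. The point $[\Theta_{16}(\tau)]$ is defined over $F(A[32])$, which has degree at most $c$. Its Weil height is at most $cH$, by the comparison of the theta height with the Faltings height; see Pazuki \cite[Corollary 1.3]{Paz} with $r=4$, whose coordinates differ from ours by a fixed linear substitution. Dividing by a nonzero coordinate and clearing denominators, we obtain $\lambda\in\C^\times$ such that $\lambda\Theta_{16}(\tau)$ has coordinates in $\Z_K$ and house at most $e^{cH}$.

Suppose that $\mu\Theta_k(\tau)$ is a vector of algebraic integers with house at most $B$. By \eqref{eqn:dup} with $a=a'$, each number
\[ \mu\sum_{j\in I_2}\chi(j)\theta^{(2k)}_{a+j}(0,\tau) \]
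is a square root of an algebraic integer of house at most $2^gB^2$. Summing over $\chi$ shows that $2^g\mu\Theta_{2k}(\tau)$ is a vector of algebraic integers with house at most $2^{3g/2}B$. By induction,
\[ v=(n/16)^g\lambda\,\Theta_n(\tau) \]
is integral and satisfies (b). It is proportional to a vector over $K$ by Theorem \ref{thm:mumford}(b), and $\pi(v)$ is a nonzero vector over $K$ by \eqref{eqn:proj}. Hence $v$ has coordinates in $K$. Part (a) is clear. Finally, $[\sigma(v)]$ is a theta null point of $A\times_\iota\C$, so (c) follows from Theorem \ref{thm:mumford}(c).
\end{proof}

\section{Searching in a given torsion field}\label{sec:search}

We now suppose that a field $K$ is given, and we look for the abelian varieties whose $2n$-torsion is defined over $K$.

\subsection{Representing abelian varieties}\label{sec:encode}

Let $\calA$ be the fine moduli scheme over $\Z[1/2]$ of principally polarized abelian varieties of dimension $g$ with a basis of the $32$-torsion that is symplectic for some primitive $32$nd root of unity. The group $\GSp_{2g}(\Z/32\Z)$ acts on $\calA$ on the right. Theorem \ref{thm:mumford}(b) gives a surjective morphism $\vartheta\colon\calA_\Q\to M_{16}$ with finite fibers. Since $g$ is fixed, equations for $\calA$, its universal family, the group action, and $\vartheta$ are constant data, which we build into our algorithms.

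Consider a triple $(K,r,y)$, where $K\supseteq F$ is a finite Galois extension unramified outside $S$, where $r\colon\Gal(K\,|\,F)\to\GSp_{2g}(\Z/32\Z)$ is a homomorphism, and where
\begin{equation}\label{eqn:triple}
y\in\calA(\Z_K[1/2N]),\qquad \sigma(y)=y\cdot r(\sigma)\quad\text{for all $\sigma\in\Gal(K\,|\,F)$}.
\end{equation}
Objects with level structure have no automorphisms, so \eqref{eqn:triple} is a descent datum. It defines a principally polarized abelian variety over $F$, which has good reduction outside $S$ by the criterion of N\'eron--Ogg--Shafarevich. Conversely, every such variety $A$ with $F(A[32])\subseteq K$ arises from a triple, with $r$ the action on $A[32]$.

Condition \eqref{eqn:triple} can be tested in polynomial time. For integrality, form the ideal generated by the values at $y$ of equations for the boundary of $\calA$ in its projective closure, normalized by the ideal of coordinates of $y$, and test whether its norm divides a power of $2N$. We may replace $K$ by the fixed field of $\ker r$, whose degree is bounded. Descent is then linear algebra in bounded dimension, and it gives equations for the variety over $F$ in polynomial time. The same descent modulo a prime $\frakp\notin S$ gives the reduction at $\frakp$, and Pila's algorithm \cite{Pila} computes its trace of Frobenius in polynomial time.

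\subsection{Parameters}\label{sec:param}

Let $H\ge L$ and $1\le t\le2H^\delta$ be integers. Put $b=(2t)^g$, an upper bound for the number of monomials of degree less than $2t$ in $g$ variables. Let $n$ be the least power of $4$ with $n\ge\max(32b,n_0)$. A field $K$ is \defi{admissible} if it is Galois over $F$, unramified outside $S$, and $[K:F]\le(2n)^{4g^2}$.

Any finite Galois extension $K\supseteq F$ unramified outside $S$, of degree $D$ over $\Q$, satisfies
\begin{equation}\label{eqn:disc}
\log|d_K|\le cD\log(3ND)
\end{equation}
by Serre \cite[Proposition 5]{Serre}. So for admissible $K$ we have
\begin{equation}\label{eqn:sizes}
n\le ct^g\le cH^{1/16},\qquad D\le ct^{4g^3}\le cH^{1/4},\qquad |d_K|^{1/D}\le e^{cH}.
\end{equation}
We assume that $K$, the inclusion of $F$, and a basis of $\Z_K$ are presented with at most $H^c$ bits.

Let $\kappa\ge1$ be a constant, to be chosen in Proposition \ref{prop:relation} in terms of $g$ and $F$. Put
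\[ w=2^{\lceil\kappa H/t\rceil},\qquad \varepsilon=\frac{\eta}{4gw},\qquad Z=w^t\ge2^{\kappa H}. \]
A \defi{guess} consists of:
\begin{itemize}
\item for each $\iota\colon F\to\C$, a matrix $\tau'_\iota\in\Half_g$ with entries in $\varepsilon\Z[i]$, such that $\Imm\tau'_\iota\ge\eta/2$ and $|\tau_\iota'|$ exceeds the bound of Proposition \ref{prop:vector} by at most $1$;
\item for each $\sigma\colon K\to\C$, a matrix $W_\sigma\in\calW_n$.
\end{itemize}
By \eqref{eqn:W} and \eqref{eqn:sizes}, once $\kappa$ is fixed the number of guesses is at most
\begin{equation}\label{eqn:guesses}
(cH/\varepsilon)^c\,n^{6g^2D}\le\exp(cH/t).
\end{equation}
Let $A$, $\tau_\iota$, and $v$ be as in Proposition \ref{prop:vector}. A guess \defi{fits} $A$ if $|\tau_\iota-\tau'_\iota|\le\varepsilon$ for all $\iota$ and part (c) of that proposition holds with the matrices $W_\sigma$ of the guess. Rounding the entries of the $\tau_\iota$ shows that some guess fits $A$.

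\subsection{Linear relations from lattice reduction}

For $u,v\in K^{I_n}$, write $u\cdot v=\sum_a u_av_a$.

\begin{prop}\label{prop:relation}
If $\kappa$ is large enough, there is a deterministic algorithm with the following property. Given an admissible field $K$, a guess, and a subset $J\subseteq I_n$ with $\#J=4b$, it computes in time $H^c$ a nonzero vector $u\in\Z_K^{I_n}$ supported on $J$, such that $u\cdot v=0$ whenever the guess fits a variety $A$ with vector $v$.
\end{prop}

\begin{proof}
In the estimates below, the constants $c$ do not depend on $\kappa$. For $\sigma\colon K\to\C$ with restriction $\iota$, and a monomial $m^\alpha$ of degree less than $2t$, put
\[ \ell_{\sigma,\alpha}(u)=\sigma(u)\tp\,W_\sigma\,\Theta_n[m^\alpha](\tau'_\iota). \]
On the lattice $\Z_K^J$, which has rank $k=4bD$, define Euclidean norms $q_0$ and $q$ by
\[ q_0(u)^2=\sum_\sigma\|\sigma(u)\|^2,\qquad q(u)^2=q_0(u)^2+Z^2\sum_{\sigma,\alpha}|\ell_{\sigma,\alpha}(u)|^2. \]
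The $k$th root of the covolume for $q_0$ is $|d_K|^{1/(2D)}\le e^{cH}$. There are at most $bD$ complex forms $\ell_{\sigma,\alpha}$, so the real quadratic form $q^2-q_0^2$ has rank at most $2bD=k/2$. Hence at least half of the eigenvalues of $q^2$ relative to $q_0^2$ equal $1$. By Lemma \ref{lem:taylor}(b) and \eqref{eqn:sizes}, the others are at most $e^{cH}Z^2$. So the $k$th root of the covolume for $q$ is at most $e^{cH}Z^{1/2}$.

Replace $q^2$ by a rational quadratic form that agrees with it up to a factor of $2$, and apply the LLL algorithm \cite{LLL}. Since $k\le nD\le cH$, we obtain a nonzero $u$ with
\begin{equation}\label{eqn:short}
q(u)\le 2^{k}e^{cH}Z^{1/2}\le e^{cH}Z^{1/2}.
\end{equation}

Now suppose that the guess fits $A$, and fix $\sigma$. As $W_\sigma$ is unitary, Proposition \ref{prop:vector}(b) and \eqref{eqn:lower} give $|\lambda_\sigma|\le e^{cH}$. By Lemma \ref{lem:taylor}(a), we may write
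\[ \Theta_n(\tau_\iota)=\sum_\alpha Q_\alpha\,\Theta_n[m^\alpha](\tau'_\iota)+E,\qquad \sum_\alpha|Q_\alpha|\le e^{cH},\qquad\|E\|\le e^{cH}/Z. \]
We have $|\ell_{\sigma,\alpha}(u)|\le q(u)/Z$ and $\|\sigma(u)\|\le q(u)$. Therefore, by \eqref{eqn:short},
\[ |\sigma(u\cdot v)|=|\lambda_\sigma|\,\Bigl|\sum_\alpha Q_\alpha\ell_{\sigma,\alpha}(u)+\sigma(u)\tp W_\sigma E\Bigr|\le e^{cH}\frac{q(u)}{Z}\le e^{cH}\,2^{-\kappa H/2}. \]
Choose $\kappa$ so that the last quantity is less than $1$. Then all conjugates of the algebraic integer $u\cdot v$ have absolute value less than $1$, so $u\cdot v=0$.

With $\kappa$ now fixed, we bound the running time. Since $q\ge q_0$ and $\log Z\le cH$, the rational approximation needs only $H^c$ digits of the Gram matrix. These are obtained by summing $H^c$ terms of each theta series.
\end{proof}

\subsection{The search}

\begin{alg}\label{alg:search}
The input consists of $N$, $H$, $t$, and an admissible field $K$. The output is a list of triples satisfying \eqref{eqn:triple} that includes every principally polarized $A$ of dimension $g$ over $F$ with good reduction outside $S$, with $h(A)\le H$, and with $F(A[2n])\subseteq K$. The running time is at most $\exp(cH/t)$.

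For each guess, perform the following steps.
\begin{enumerate}
\item[1.] Set $I=I_n$. While $\#I\ge4b$, choose $J\subseteq I$ with $\#J=4b$, compute $u$ by Proposition \ref{prop:relation}, record $u$, and delete from $I$ one index at which $u$ is nonzero.
\item[2.] Let $\Lambda\subseteq K^{I_n}$ be the space of $x$ with $u\cdot x=0$ for all recorded $u$. Compute the isolated points of $\overline M_n\cap\PP(\Lambda)$ that are rational over $K$.
\item[3.] For each such point $[x]$ with $\pi(x)\ne0$, find all $y\in\calA(K)$ with $\vartheta(y)=[\pi(x)]$.
\item[4.] For each such $y$ and each homomorphism $r\colon\Gal(K\,|\,F)\to\GSp_{2g}(\Z/32\Z)$, output $(K,r,y)$ if \eqref{eqn:triple} holds.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
Each vector recorded in Step 1 is nonzero at an index where all later ones vanish. These vectors are therefore independent over $K$, and $\dim\Lambda=4b-1<n/8$.

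Let $A$ be as in the statement, and take a guess that fits $A$. By Proposition \ref{prop:relation}, its vector $v$ lies in $\Lambda$. By Proposition \ref{prop:finite}, the point $[v]$ is found in Step 2. The point $[\pi(v)]$ is a theta null point of $A$, so it is $\vartheta(y)$ for a point $y$ given by a basis of $A[32]$. This basis is defined over $K$. Thus $y$ is found in Step 3, and $A$ is output in Step 4.

Step 1 takes time $H^c$. In Step 2 we have at most $n^c$ equations of degree at most $4$ in fewer than $n$ variables, whose coefficients in $K$ have $H^c$ bits. For equations of degree at most $4$ in $n$ variables over a number field of degree $D$, Chistov's algorithm \cite{Chistov} computes the irreducible components in time polynomial in $(4^nD)^n$ and the input size. So Step 2 takes time $H^c\exp(cn^2)$. Step 3 solves systems of bounded size over $K$. In Step 4 there are at most $cD^c$ homomorphisms, since a group of order at most $D$ has a generating set of size at most $\log_2D$. The time bound now follows from \eqref{eqn:sizes} and \eqref{eqn:guesses}.
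\end{proof}

\section{Torsion fields and the method of Faltings--Serre}\label{sec:fields}

In this section, we produce the fields to which Algorithm \ref{alg:search} is applied, and we explain how to recognize the desired variety in its output.

\subsection{Testing equivalence}

\begin{lem}\label{lem:cheb}
Assume GRH. Let $E\supseteq E_0$ be a Galois extension of number fields with $[E:\Q]=D$ and $\log|d_E|\le cD\log(3ND)$. Then every conjugacy class of $\Gal(E\,|\,E_0)$ is the Frobenius class of an unramified prime $\frakp\nmid2N$ of norm at most $c(D\log 3ND)^3$.
\end{lem}

\begin{proof}
By the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Serre}, a class $C$ of $G=\Gal(E\,|\,E_0)$ contains
\[ \frac{\#C}{\#G}\Bigl(\mathrm{Li}(x)+O\bigl(x^{1/2}(\log|d_E|+D\log x)\bigr)\Bigr) \]
primes of norm at most $x$. For $x$ a large enough multiple of $(D\log3ND)^3$, this exceeds $2DL$, which bounds the number of primes of $E_0$ dividing $2N$.
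\end{proof}

The next lemma is the finiteness argument of Faltings \cite{Faltings}, with the bounds recorded.

\begin{lem}\label{lem:faltings}
Let $\rho_1,\rho_2\colon\Gal_{F,S}\to\GL_{2g}(\Q_2^\al)$ be continuous semisimple representations with traces in $\Z_2$. If their traces agree at all $\frakp\notin S$ of norm at most $(3N)^c$, then $\rho_1\simeq\rho_2$. Under GRH, the bound may be replaced by $cL^3$.
\end{lem}

\begin{proof}
Let $R$ be the $\Z_2$-span of the image of $\rho_1\oplus\rho_2$. Its $\Q_2^\al$-span is a semisimple algebra of dimension at most $8g^2$, on which the trace form is nondegenerate. Pairing with a basis consisting of group elements embeds $R$ in a free $\Z_2$-module of rank at most $8g^2$. So the homomorphism $\Gal_{F,S}\to(R/2R)^\times$ cuts out a field $E$ of bounded degree, and $|d_E|\le(3N)^c$.

Every element of $\Gal(E\,|\,F)$ is a Frobenius element at a prime outside $S$ in the stated range. Under GRH this is Lemma \ref{lem:cheb}. Unconditionally, adjoin to $E$ all $([F:\Q]+1)$st roots of the product of the primes dividing $2N$, so that every finite prime in $S$ ramifies. The degree stays bounded, and by Lagarias--Montgomery--Odlyzko \cite{LMO} each class contains an unramified prime whose norm is at most a fixed power of the discriminant.

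By Nakayama's lemma, these Frobenius elements span $R$. The difference of the two traces is a linear form on $R$ that vanishes on them, hence is zero.
\end{proof}

\subsection{Enumerating fields}

\begin{lem}\label{lem:enum}
All Galois extensions of $F$ that are unramified outside $S$ and have degree at most $D$ over $\Q$ can be listed, with their rings of integers, in deterministic time $\exp(cD^3\log 3ND)$. Each is presented with at most $(D\log3ND)^c$ bits.
\end{lem}

\begin{proof}
Let $K$ be such a field. Every nonzero element of $\Z_K$ has house at least $1$. So by Minkowski's second theorem, $K$ has a $\Q$-basis of integers of house at most $|d_K|^{1/2}$. Some combination of these with integer coefficients between $0$ and $D^2$ is a primitive element. By \eqref{eqn:disc}, the coefficients of its minimal polynomial are at most $\exp(cD^2\log3ND)$ in absolute value. Run through all polynomials with this bound. For each irreducible one, factor the discriminant by trial division, compute the ring of integers, and find the embeddings of $F$ and the automorphisms by factoring polynomials.
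\end{proof}

\subsection{Lifting the residual representation}

When $H$ is comparable to $L$, the enumeration above is as slow as exhaustive search. We therefore use the traces of $\rho$ to construct the one field that we need. Our tool is the following theorem of de Boer--Pellet-Mary--Wesolowski, stated with a weaker exponent than they prove.

\begin{thm}[\cite{BPW}]\label{thm:units}
Assume GRH. There is a probabilistic algorithm that, given a number field $K$ of degree $D$, a reduced basis of $\Z_K$, and a finite set $S'$ of primes of $K$, computes a fundamental system of $S'$-units, written as power products of elements of $K$. Its expected running time is polynomial in the input size and in $\exp\bigl((\log|d_K|+D\log D)^{3/4}\bigr)$.
\end{thm}

For the rest of this section, assume GRH and suppose that $N$ has been factored. Let $K\supseteq F$ be Galois and unramified outside $S$, with $[K:\Q]=D$, and put
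\[ T=\exp\bigl((D\log3ND)^{3/4}\bigr). \]
Here fields are presented by reduced bases of their rings of integers, which take $(D\log3ND)^c$ bits. Let $K(S,2)\le K^\times/K^{\times2}$ be the group of classes with even valuation at every prime not dividing $2N$. If $\alpha_1,\dots,\alpha_k$ is a basis of $K(S,2)$, then $M=K(\sqrt{\alpha_1},\dots,\sqrt{\alpha_k})$ is the maximal elementary abelian $2$-extension of $K$ unramified outside $S$. We have an exact sequence
\[ 1\to\Gamma_0\to\Gamma\to G\to1, \]
where $\Gamma=\Gal(M\,|\,F)$, $G=\Gal(K\,|\,F)$, and $\Gamma_0\simeq\F_2^k$. The field $M$ may be too large to write down, but we can still compute in $\Gamma$.

\begin{lem}\label{lem:group}
In expected time $T^c$, one can compute the $\alpha_i$ and a lift $\tilde\sigma\in\Gamma$ of each $\sigma\in G$. After this, writing elements of $\Gamma$ as $x\tilde\sigma$ with $x\in\Gamma_0$, one can compute in time $T^c$ a product in $\Gamma$, or a Frobenius element at any $\frakp\notin S$ of norm at most $T^c$.
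\end{lem}

\begin{proof}
Let $S'$ consist of the primes of $K$ that divide $2N$ or have norm at most $12\log^2|d_K|$. These generate the class group \cite{Bach}, so every element of $K(S,2)$ is represented by an $S'$-unit. Apply Theorem \ref{thm:units}, and add a generator of the roots of unity. Linear algebra on the valuations gives a basis of $K(S,2)$. Reducing the exponents in the power products modulo $2$ and multiplying out gives representatives $\alpha_i$.

By Lemma \ref{lem:cheb} applied to the quadratic extensions $K(\sqrt\alpha)\supseteq K$, the quadratic residue characters at the primes outside $S$ of norm at most $c(D\log3ND)^3$ separate the elements of $K(S,2)$. Using these characters and extracting square roots in $K$, we find relations
\[ \sigma(\alpha_i)=\beta_{\sigma,i}^2\prod_j\alpha_j^{e_{\sigma,i,j}},\qquad e_{\sigma,i,j}\in\{0,1\}. \]
Define $\tilde\sigma(\sqrt{\alpha_i})=\beta_{\sigma,i}\prod_j\sqrt{\alpha_j}^{\,e_{\sigma,i,j}}$, taking the identity as the lift of the identity. Products are computed by evaluating on the $\sqrt{\alpha_i}$.

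Given $\frakp$, choose $\frakP\mid\frakp$ in $K$, with Frobenius element $\sigma\in G$. Rescale the $\alpha_i$ by squares to make them units at $\frakP$, and choose square roots of their residues in the quadratic extension of the residue field. This choice determines a prime of $M$. The Frobenius element at that prime differs from $\tilde\sigma$ by a sign on each $\sqrt{\alpha_i}$, and we read off these signs in the residue field.
\end{proof}

Let $\rho\colon\Gal_{F,S}\to\GL_d(\Z_2)$ have absolutely irreducible reduction $\rhobar$, and let $K_j$ be the fixed field of the kernel of $\rho\bmod2^j$.

\begin{alg}\label{alg:lift}
The input consists of $K=K_j$ for some $j\ge1$, and a faithful representation $\rho_j\colon G\to\GL_d(\Z/2^j\Z)$ equivalent to $\rho\bmod2^j$. The output is the same data for $j+1$. The expected running time is $T^c$.
\begin{enumerate}
\item[1.] Compute the data of Lemma \ref{lem:group}. Choose lifts $R(\sigma)\in\GL_d(\Z/2^{j+1}\Z)$ of the matrices $\rho_j(\sigma)$, with $R(1)=1$.
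\item[2.] Find a linear map $\psi\colon\Gamma_0\to\Mat_d(\F_2)$ and a function $\mu\colon G\to\Mat_d(\F_2)$ with $\mu(1)=0$, such that
\begin{equation}\label{eqn:lift}
\rho'(x\tilde\sigma)=\bigl(1+2^j(\psi(x)+\mu(\sigma))\bigr)R(\sigma)
\end{equation}
is a homomorphism on $\Gamma$, and such that $\tr\rho'(\Frob_\frakp)\equiv\tr\rho(\Frob_\frakp)\pmod{2^{j+1}}$ for all $\frakp\notin S$ of norm at most $c(D\log3ND)^3$.
\item[3.] By Kummer theory, the $d^2$ entries of $\psi$ are elements of $K(S,2)$. Adjoin their square roots to $K$, and return the resulting field together with $\rho'$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
The map \eqref{eqn:lift} is a homomorphism if and only if
\[ \psi(\tilde\sigma x\tilde\sigma^{-1})=\rho_j(\sigma)\psi(x)\rho_j(\sigma)^{-1}\quad\text{and}\quad\rho'(\tilde\sigma_1\tilde\sigma_2)=\rho'(\tilde\sigma_1)\rho'(\tilde\sigma_2) \]
for all $\sigma,\sigma_1,\sigma_2\in G$ and all $x$ in a basis of $\Gamma_0$. Since $2j\ge j+1$, these conditions and the trace conditions are affine linear equations over $\F_2$ in $(\psi,\mu)$. So Step 2 is linear algebra.

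The system has a solution. Indeed, conjugate $\rho$ so that it reduces to $\rho_j$. The restriction of $\rho\bmod2^{j+1}$ to the Galois group of $K$ has elementary abelian image. Hence $\rho\bmod 2^{j+1}$ factors through $\Gamma$, and it has the form \eqref{eqn:lift}.

Let $\rho'$ be any solution. Then $\rho'$ and $\rho\bmod2^{j+1}$ both factor through a Galois extension of $F$ that is unramified outside $S$ and has degree at most $2^{2d^2}$ over $K$. By \eqref{eqn:disc} and Lemma \ref{lem:cheb}, they have the same trace everywhere. Over a local ring, a representation with absolutely irreducible reduction is determined by its trace, by Carayol \cite[Th\'eor\`eme 1]{Carayol}. So $\rho'$ is equivalent to $\rho\bmod2^{j+1}$. As $\rho_j$ is faithful, the kernel of $\rho'$ is $\ker\psi$, and the field in Step 3 is $K_{j+1}$.

The primes ramified in $K_{j+1}$ divide $2Nd_F$, so we can determine them. Its ring of integers can then be computed in polynomial time by Buchmann--Lenstra \cite{BuL}, and lattice reduction gives a presentation of the required size.
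\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to choose the parameter $t$.

\subsection{Listing abelian varieties}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Take $t=\lceil(H/L)^\delta\rceil$. By \eqref{eqn:sizes}, admissible fields have degree $D\le c(H/L)^{1/4}$. Since $\delta\le1/16$, we have
\[ D^3\log(3ND)\le LD^3(1+\log D)\le cL(H/L)^{1-\delta}. \]
So Lemma \ref{lem:enum} lists the admissible fields within the stated time. Apply Algorithm \ref{alg:search} to each of them, at a cost of $\exp(cH/t)\le\exp(cL^\delta H^{1-\delta})$ per field. If $A$ has good reduction outside $S$, then $F(A[2n])$ is admissible. Hence $A$ is in the output if $h(A)\le H$.
\end{proof}

\subsection{Realizing a Galois representation}

\begin{proof}[Proof of Theorem \ref{thm:find}]
In both parts we try the height bounds $H'=2^i\lceil L\rceil$ for $i=0,1,2,\dots$. For each $H'$ we produce a list of varieties $B$ with good reduction outside $S$. We test whether each $B$ realizes $\rho$ by Lemma \ref{lem:faltings}, computing its traces as in section \ref{sec:encode}; the lemma applies because $T_2(B)\otimes\Q_2$ is semisimple \cite{Faltings}. We stop at the first success. It suffices to bound the time for one round, and to show that the list contains $B_0$ once $H'\ge H$.

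For (a), use the list of Theorem \ref{thm:list}. Each test takes time $(3NH')^c$, which is within the stated bound because $L\le H'$.

For (b), first factor $N$ by Dixon's algorithm \cite{Dixon}, in expected time at most $\exp(cL^{3/4})$. Take $t=\lceil H'^{\,\delta}\rceil$, let $n$ be as in section \ref{sec:param}, and write $2n=2^m$. Starting from $\rhobar$, apply Algorithm \ref{alg:lift} repeatedly to compute $K_m$. Since $d\le2g$, this field is admissible. All degrees $D$ that occur are therefore at most $cH'^{\,1/4}$, and
\[ (D\log3ND)^{3/4}\le c\bigl(H'^{\,5/4}\bigr)^{3/4}=cH'^{\,15/16}\le cH'^{\,1-\delta}. \]
So $K_m$ is found within the stated time, using traces at primes of norm at most $cH'^{\,15/4}$. Now apply Algorithm \ref{alg:search} to $K_m$, at a cost of $\exp(cH'^{\,1-\delta})$. Under GRH, each test takes time $H'^{\,c}$.

Finally, we check that $F(B_0[2n])=K_m$. By the theorems of Burnside and Nakayama, the image of $\rho$ spans $\Mat_d(\Z_2)$. Thus $T_2(B_0)$ is a module over $\Mat_d(\Z_2)$ that is free over $\Z_2$, and such a module is a direct sum of copies of $\Z_2^d$. So the action on $B_0[2n]$ has the same kernel as $\rho\bmod2^m$. Hence $B_0$ is in the list when $H'\ge H$.
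\end{proof}

\subsection{Paramodular forms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be the representation on $T_2(A)$. By \eqref{eqn:para}, it is unramified outside $S$, and its trace at $p\nmid2N$ is $a_p(f)$. If $A$ is principally polarized, apply Theorem \ref{thm:find}(b) with $F=\Q$, $d=4$, $g=2$, and $B_0=A$.

In general, take $g=16$ and $B_0=(A\times A^\vee)^4$. This variety has a principal polarization over $\Q$ by Zarhin \cite{Zarhin}. Its height is $8h(A)$, because duality preserves the Faltings height \cite{Raynaud}. In either case the output has the same rational Tate module as $B_0$, so it is isogenous to $B_0$ by Faltings \cite{Faltings}.
\end{proof}

\begin{rmk}
The existence of $B_0$ was used only to show that the algorithms of Theorem \ref{thm:find} stop. One may run the unconditional algorithm on the $2$-adic representation attached by Taylor \cite{Taylor} to any newform $f$ of weight $2$ with integer eigenvalues. If it stops, it has proved that this representation comes from an abelian variety. Taking $g=32$ covers the fourfolds with quaternionic multiplication allowed in the conjecture of Brumer--Kramer.
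\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} L.~Alp\"oge and B.~Lawrence, \emph{Conditional algorithmic Mordell}, arXiv:2408.11653.

\bibitem{Aut} P.~Autissier, \emph{Un lemme matriciel effectif pour les vari\'et\'es ab\'eliennes principalement polaris\'ees}, Math.\ Z.\ \textbf{273} (2013).

\bibitem{Bach} E.~Bach, \emph{Explicit bounds for primality testing and related problems}, Math.\ Comp.\ \textbf{55} (1990).

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{BPW} K.~de Boer, A.~Pellet-Mary, and B.~Wesolowski, \emph{Rigorous methods for computational number theory}, preprint, 2025.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math.\ J.\ \textbf{59} (1989).

\bibitem{BMSS} R.~van Bommel, C.~Maistret, J.~Shi, and A.~V.~Sutherland, \emph{Abelian surfaces of small conductor from genus $3$ double covers}, arXiv:2606.09512.

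\bibitem{BS} A.~R.~Booker and A.~V.~Sutherland, \emph{$L$-functions from nothing}, arXiv:2612.02193.

\bibitem{BCGP1} G.~Boxer, F.~Calegari, T.~Gee, and V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ.\ Math.\ IH\'ES \textbf{134} (2021).

\bibitem{BCGP2} G.~Boxer, F.~Calegari, T.~Gee, and V.~Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.

\bibitem{BK} A.~Brumer and K.~Kramer, \emph{Paramodular abelian varieties of odd conductor}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{366} (2014); corrigendum, \textbf{372} (2019).

\bibitem{BPPTVY} A.~Brumer, A.~Pacetti, C.~Poor, G.~Tornar\'ia, J.~Voight, and D.~S.~Yuen, \emph{On the paramodularity of typical abelian surfaces}, Algebra Number Theory \textbf{13} (2019).

\bibitem{BuL} J.~Buchmann and H.~W.~Lenstra, Jr., \emph{Approximating rings of integers of number fields}, J.\ Th\'eor.\ Nombres Bordeaux \textbf{6} (1994).

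\bibitem{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp.\ Math.\ \textbf{165} (1994).

\bibitem{Chistov} A.~L.~Chistov, \emph{Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time}, J.\ Soviet Math.\ \textbf{34} (1986).

\bibitem{Dixon} J.~D.~Dixon, \emph{Asymptotically fast factorization of integers}, Math.\ Comp.\ \textbf{36} (1981).

\bibitem{Elkies} N.~D.~Elkies, \emph{Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction}, Algorithmic number theory (ANTS-IV), Lecture Notes in Comput.\ Sci.\ \textbf{1838}, Springer, 2000.

\bibitem{ELV} J.~S.~Ellenberg, B.~Lawrence, and A.~Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, arXiv:2109.01043.

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent.\ Math.\ \textbf{73} (1983).

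\bibitem{FKL} D.~W.~Farmer, S.~Koutsoliotas, and S.~Lemurell, \emph{Varieties via their $L$-functions}, arXiv:1502.00850.

\bibitem{HB} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann.\ of Math.\ \textbf{155} (2002).

\bibitem{LMO} J.~C.~Lagarias, H.~L.~Montgomery, and A.~M.~Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent.\ Math.\ \textbf{54} (1979).

\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math.\ Ann.\ \textbf{261} (1982).

\bibitem{Mum1} D.~Mumford, \emph{On the equations defining abelian varieties.\ I}, Invent.\ Math.\ \textbf{1} (1966).

\bibitem{Mum2} D.~Mumford, \emph{On the equations defining abelian varieties.\ II}, Invent.\ Math.\ \textbf{3} (1967).

\bibitem{Paz} F.~Pazuki, \emph{Theta height and Faltings height}, Bull.\ Soc.\ Math.\ France \textbf{140} (2012).

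\bibitem{Pila} J.~Pila, \emph{Frobenius maps of abelian varieties and finding roots of unity in finite fields}, Math.\ Comp.\ \textbf{55} (1990).

\bibitem{Raynaud} M.~Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985).

\bibitem{Serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ.\ Math.\ IH\'ES \textbf{54} (1981).

\bibitem{Taylor} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math.\ J.\ \textbf{63} (1991).

\bibitem{Zarhin} Yu.~G.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent.\ Math.\ \textbf{79} (1985).

\end{thebibliography}

\end{document}
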